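# Boundedness, continuity and bounded variation of the integrated density of surface states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostrykin and Schrader proved that the integrated density of surface states $N_s$ of a continuum Anderson-type surface model is locally integrable, and asked whether it has locally bounded variation. Under their hypotheses we prove that $N_s$ is locally bounded, has one-sided limits everywhere, and is continuous if the coupling law has no atoms. We answer their question affirmatively for all nonnegative couplings, for all couplings in codimension at least five, and for almost every translate of an arbitrary coupling law. In these cases, if the law is absolutely continuous, the density of surface states itself is a locally integrable function.

## 1. Introduction

### The model

Write $\mathbb R^\nu=\mathbb R^n_x\times\mathbb R^d_y$ with $n,d\ge1$. As in [KS2], let
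$$H_\omega=-\Delta+V_\omega,\qquad V_\omega=\sum_{j\in\mathbb Z^n}\alpha_jf_j,\qquad f_j(x,y)=f(x-j,y).$$
Here $0\le f\not\equiv0$ is supported in $[-\frac12,\frac12]^\nu$, and $f\in L^r$ for some $r\ge2$ with $r>\nu/2$. The $\alpha_j$ are i.i.d. with a compactly supported law $\kappa$. Put $F=\sum_jf_j$.

Let $V_\Lambda$ be the sum over the sites of a box $\Lambda\subset\mathbb R^n$, and let $\xi_\Lambda$ be the spectral shift function of $(-\Delta+V_\Lambda,-\Delta)$. By [KS1], the measures $|\Lambda|^{-1}\xi_\Lambda\,d\lambda$ converge almost surely, on test functions in $C_c^1$, to a nonrandom signed measure $\Xi$. The *integrated density of surface states* is $N_s=-d\Xi/d\lambda$. Its distributional derivative $dN_s$ is the *density of surface states*.

### Previous results

Englisch, Kirsch, Schröder and Simon [EKSS] constructed $dN_s$ as a distribution of order at most three. The main theorem of [KS2] is that $N_s\in L^1_{\rm loc}$; its method gives local $L^p$ bounds with $p<\infty$. That paper asks whether $N_s$ has locally bounded variation, that is, whether $dN_s$ is a measure. The survey [KM] records this as unresolved.

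On $(-\infty,0)$, below the bulk spectrum, $N_s$ is monotone and is a limit of eigenvalue counting functions [KW]. Later bounds on spectral shift functions include exponential integrability for a compactly supported perturbation [HKNSV], and boundedness of the averaged single-site function in bulk models with uniformly distributed couplings [CHK]. For lattice surface models there are band-edge asymptotics [KK] and a Levinson theorem at weak coupling in codimension at least three [SB]. To my knowledge, local boundedness, continuity and bounded variation of $N_s$ inside the bulk spectrum were all unknown for the random continuum model.

### New results

**Theorem 1.** For all $n,d,f,\kappa$, the function $N_s$ has a locally bounded, right-continuous representative with left limits. All its jumps are upward. For every bounded interval $I$,
$$\int_I|N_s(\lambda+\delta)-N_s(\lambda)|\,d\lambda\le C_I\,\delta\log(1/\delta),\qquad 0<\delta<\tfrac12. \tag{1.1}$$
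If $\kappa$ has no atoms, $N_s$ is continuous on $\mathbb R$.

**Theorem 2.** Assume one of the following:

* (a) $\operatorname{supp}\kappa\subset[0,\infty)$;
* (b) $d\ge5$;
* (c) $d\ge3$, and $H_\omega\ge\varepsilon(-\Delta)$ almost surely for some $\varepsilon>0$.

Then $N_s$ has locally bounded variation on $\mathbb R$, and the negative part of the measure $dN_s$ is absolutely continuous. If moreover $\kappa$ is absolutely continuous, then $N_s$ is locally absolutely continuous.

**Theorem 3.** For arbitrary $n,d,f,\kappa$, the conclusions of Theorem 2 hold for the couplings $\alpha_j+v$, for Lebesgue-almost every $v\in\mathbb R$.

Case (a) includes Bernoulli couplings of any strength in every dimension and codimension. By the Hardy and Sobolev inequalities, (c) holds for $d\ge3$ whenever the negative couplings are small enough.

The question of [KS2] is not settled completely. For $d\le4$ and general couplings, I obtain bounded variation only for almost every $v$. For the remaining $v$, estimate (1.1) misses it by a logarithm. The lattice model is not treated.

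### Method

We decompose the averaged resolvent by longitudinal momentum $k$ and transverse angular momentum. In each channel the density of states has a lower bound independent of the potential, in the spirit of Wigner's bound on time delay [W]. This bound is integrable except in finitely many channels, where it is of order $1/w$ at the grazing threshold $w=\lambda-k^2=0$. This yields Theorems 1 and 2(b).

To remove the remaining logarithmic divergence, we show that for repulsive potentials the channel Green function is also a Herglotz function of $|k|$, along rays that may lie arbitrarily close to the threshold.

Constants never depend on $k$.

## 2. Reduction to fixed longitudinal momentum

After a dilation, we may assume that the potential is supported in $|y|\le\frac12$, with lattice $a\mathbb Z^n$. We also translate it in $x$ by an independent vector uniformly distributed in a lattice cell. Neither operation affects the assertions. We now have
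$$V_\omega(x,y)=V(\tau_x\omega,y)$$
for a measure-preserving action $\tau$ of $\mathbb R^n$ on a probability space $\Omega$, and likewise for $F$. Write $\bar dk=(2\pi)^{-n}dk$.

### Heat kernels

The function $F$ is in the Kato class. Hence, for $|W|\le AF$, the heat kernels $p_t^W$ of $-\Delta+W$ are continuous and uniformly bounded for fixed $t$ and $A$ [S]. For two such potentials,
$$|p_t^W-p_t^{W'}|(z,z')\le C_t\exp\!\big(-c_t|z-z'|^2-c_t\operatorname{dist}(z,\operatorname{supp}(W-W'))^2\big).\tag{2.1}$$
Indeed, in the Feynman–Kac formula only Brownian bridges hitting $\operatorname{supp}(W-W')$ contribute. Cauchy–Schwarz bounds the difference by $(p_t^{-2AF})^{1/2}(p_t^0\,\mathbb P(\text{hit}))^{1/2}$.

Thus
$$\Theta_t(x)=\int_{\mathbb R^d}(\mathbb Ep_t^V-p_t^0)\big((x,y),(0,y)\big)\,dy$$
is continuous and has Gaussian decay.

**Lemma 4.** For $t>0$ we have $\int e^{-t\lambda}d|\Xi|<\infty$ and $-t\int e^{-t\lambda}d\Xi=\Theta_t(0)$.

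*Proof.* Krein's trace formula gives
$$-t\int e^{-t\lambda}\xi_\Lambda\,d\lambda=\int(p_t^{V_\Lambda}-p_t^0)(z,z)\,dz.\tag{2.2}$$
Choose $A$ with $|\alpha_j|\le A$. By monotonicity in the potential, $\xi_\Lambda$ lies between the spectral shift functions for $\pm AF_\Lambda$, each of which has one sign. Applying (2.1) and (2.2) to these gives $\int e^{-t\lambda}|\xi_\Lambda|\le C_t|\Lambda|$ for all $t>0$, uniformly in $\omega$. The supports are uniformly bounded below. So the left side of (2.2), divided by $|\Lambda|$, converges almost surely and boundedly to $-t\int e^{-t\lambda}d\Xi$.

On the right side, use (2.1) to replace $V_\Lambda$ by $V$ for $z\in\Lambda\times\mathbb R^d$, and by $0$ elsewhere. Along cubes the expectation is then $|\Lambda|\Theta_t(0)+o(|\Lambda|)$. ∎

### Fibres

We use the space of stationary fields, as in stochastic homogenization. Let $\mathcal H=L^2(\Omega\times\mathbb R^d)$, and define self-adjoint generators $D=(D_1,\dots,D_n)$ by $e^{ix\cdot D}u=u\circ\tau_x$. Put
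$$\mathcal Q=\{u\in\mathcal H:Du,\nabla_yu\in\mathcal H\},\qquad \mathfrak h[u]=\|Du\|^2+\|\nabla_yu\|^2+\langle u,Vu\rangle.$$
Apply the local Sobolev inequality to $u(\tau_x\omega,y)$ and take expectations. This shows that $F$ and $V$ are infinitesimally form bounded. Hence $\mathfrak h[u]+2\langle u,k\cdot Du\rangle$ defines a semibounded self-adjoint operator
$$L_k=L_0+2k\cdot D.$$

The unitary map
$$\psi\longmapsto(2\pi)^{-n/2}\int e^{-ik\cdot x}\psi(\tau_{-x}\omega,x,y)\,dx$$
takes $-i\nabla_x$ to $k+D$ and $V_\omega(x,y)$ to $V(\omega,y)$. Therefore
$$\int_\Omega^\oplus H_\omega\,d\mathbb P\ \cong\ \int_{\mathbb R^n}^\oplus(L_k+k^2)\,dk.\tag{2.3}$$

Let $P$ be the expectation, viewed as the projection of $\mathcal H$ onto $L^2(\mathbb R^d)$. On nonrandom functions the unitary map is the Fourier transform in $x$. So $e^{-tk^2}Pe^{-tL_k}P$ has the continuous kernel $\int e^{-ik\cdot x}\,\mathbb Ep_t^V((x,y),(0,y'))\,dx$.

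Let $B$ be the unit ball of $\mathbb R^d$, and let $\Delta_{\rm ext}$ be the Dirichlet Laplacian on $B^c$. Define
$$S_k(t)=\operatorname{tr}\big(1_BPe^{-tL_k}P1_B\big)+\operatorname{tr}\big(1_{B^c}Pe^{-tL_k}P1_{B^c}-e^{t\Delta_{\rm ext}}\big).$$
A superscript $0$ will refer to $V=0$. In that case $Pe^{-tL_k}P=e^{t\Delta_y}$ does not depend on $k$.

**Lemma 5.** Both operators in $S_k(t)$ are trace class, and
$$\widehat\Theta_t(k):=\int e^{-ik\cdot x}\Theta_t(x)\,dx=e^{-tk^2}\big(S_k(t)-S^0(t)\big).\tag{2.4}$$

*Proof.* The first operator is positive and has a continuous kernel on $\overline B$, so it is trace class. For $V=0$ the assertion about the second is classical [DS]. In general, Duhamel's formula gives
$$1_{B^c}(Pe^{-tL_k}P-e^{t\Delta_y})=-\int_0^t1_{B^c}e^{(t-s)\Delta_y}\phi\,PVe^{-sL_k}P\,ds,$$
where $\phi\in C_c^\infty(B)$ equals $1$ near $|y|\le\frac12$. The map $PVe^{-sL_k}P:L^2\to H^{-1}$ has norm $O(s^{-1/2})$. Since $\operatorname{supp}\phi$ is separated from $B^c$, the kernels of $1_{B^c}e^{(t-s)\Delta_y}\phi$ are restrictions of a bounded family of Schwartz functions. These maps therefore have bounded trace norm from $H^{-1}$ to $L^2$, and the integral is trace class.

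Integrating the continuous kernels over the diagonal gives (2.4). ∎

## 3. Estimates for the exterior problem

Let $(Y_\ell)$ be a real orthonormal basis of spherical harmonics on $\partial B$. The *channel* $\ell$ has index
$$\mu=\deg Y_\ell+d/2-1.$$
For $d=1$ there are two channels, even and odd, with $\mu=\mp\frac12$. Call a channel *low* if $\mu\le1$, and *high* if $\mu\ge\frac32$. There are finitely many low channels, and none if $d\ge5$.

Let $\mathsf H_\mu$ be the Hankel function of the first kind. For $w\notin[0,\infty)$, put $s=\sqrt w$ with $\operatorname{Im}s>0$, and
$$\psi_w(y)=|y|^{1-d/2}\frac{\mathsf H_\mu(s|y|)}{\mathsf H_\mu(s)}Y_\ell(y/|y|),\qquad h(w)=\frac{s\mathsf H_\mu'(s)}{\mathsf H_\mu(s)}.$$
Thus $\psi_w$ is the $L^2(B^c)$ solution of $-\Delta\psi=w\psi$ with boundary value $Y_\ell$. Green's formula gives
$$h'(w)=\int_{B^c}\psi_w^2,\qquad\operatorname{Im}h(w)=\operatorname{Im}w\,\|\psi_w\|^2.\tag{3.1}$$
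For $w>0$, take boundary values from above and put
$$b=\operatorname{Im}h=\frac2{\pi|\mathsf H_\mu(s)|^2},\qquad\beta=\frac{|h'|-\operatorname{Re}h'}{2b}.$$
Set $\beta=0$ for $w\le0$. We add a subscript $\mu$ or $\ell$ when needed. Finally, let
$$\varpi(w)=w^{-1}\big(\log(1/w)\big)^{-3/2}\,1_{(0,1/16]}(w).$$
This function is integrable and nonincreasing on $(0,\infty)$.

**Lemma 6.**

* (a) In each channel, $\beta(w)\le C_\mu(1+1/w)$ for $w>0$.
* (b) We have $\sum_{\ell\ \rm high}\beta_\ell(w)\le Cw^{-1/2}(1+w)^C$. In a high channel, $h'(w)\to1/(2\mu-2)$ as $w\to0$ in the closed upper half-plane.
* (c) In a low channel, $|h'|b^{-1/4}\le C\varpi$ on $(0,\frac1{16}]$, and $b/w$ is integrable at $0$.

*Proof.* Since $h$ depends only on $|\mu|$, assume $\mu\ge0$. Put $q_\mu=h+\mu=s\mathsf H_{\mu-1}/\mathsf H_\mu$. Bessel's equation and the three-term recurrence give
$$2wh'=\mu^2-w-h^2,\qquad q_\mu=\frac w{2\mu-2-q_{\mu-1}}.\tag{3.2}$$
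Combining them,
$$h'=\frac{2+q_{\mu-1}-q_\mu}{2(2\mu-2-q_{\mu-1})}.\tag{3.3}$$
By Nicholson's formula [Wa, §13.73], $|\mathsf H_\mu(s)|$ increases with $|\mu|$ for $s>0$. Hence
$$|q_\mu|\le s,\qquad b_\mu\le s\qquad(\mu\ge\tfrac12,\ s>0).\tag{3.4}$$

(a) Let $\mu\ge\frac12$. We use an argument of Chandler-Wilde and Monk [CM]. The function $E(s)=(s^2-\mu^2)|\mathsf H_\mu|^2+s^2|\mathsf H'_\mu|^2$ satisfies
$$E'=2s|\mathsf H_\mu|^2\ge4/\pi,$$
and $E-4s/\pi\to0$ at infinity. So $E\le4s/\pi$, and (3.2) gives
$$2w\operatorname{Re}h'\ge-E/|\mathsf H_\mu|^2\ge-2sb,\qquad |\operatorname{Im}h'|=\frac{|\operatorname{Re}h|\,b}w\le\frac{(\mu+s)b}w.$$
Consequently
$$\beta_\mu\le(\mu+3s)/(2w).\tag{3.5}$$
For $\mu=0$, use $\beta\le|h'|/b$. At infinity, $h=is+O(1)$, so this ratio is bounded. As $w\to0$, the expansion of $\mathsf H_0$ and (3.2) give
$$b\asymp|\log w|^{-2},\qquad |h'|=O(w^{-1}|\log w|^{-2}).\tag{3.6}$$

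(b) Suppose that $\mu\ge\frac32$, and that either $w\le\frac1{16}$ or $\mu\ge3+3w$. Then (3.2) and (3.4) give $|q_\mu|,|q_{\mu-1}|\le\frac14$. The numerator and denominator in (3.3) each have argument at most $\arcsin\frac14$ in absolute value. So $\operatorname{Re}h'\ge c/\mu$, and
$$\beta_\mu\le\frac{(\operatorname{Im}h')^2}{4b_\mu\operatorname{Re}h'}\le\frac{C\mu^3b_\mu}{w^2},\qquad
\frac{b_\mu}{b_{\mu-1}}=\frac w{|2\mu-2-q_{\mu-1}|^2}\le\min(2w,\tfrac18).$$
For $w\le\frac1{16}$, these inequalities and (3.4) give $\beta_\mu\le C\mu^38^{-\mu}w^{-1/2}$. For $w>\frac1{16}$, use (3.5) when $\mu<3+3w$, and $b_\mu\le s\,8^{-(\mu-3-3w)}$ otherwise. The multiplicities grow polynomially in $\mu$, so summation proves the bound.

The limit of $h'$ follows from (3.3), because $q_\mu\to0$ as $w\to0$ for $\mu\ge\frac12$.

(c) For $\mu=0$, use (3.6). For $\mu=\frac12$ we have $b=s$ and $|h'|=1/(2s)$. For $\mu=1$ we have $b\asymp w$ and $|h'|=O(|\log w|)$. ∎

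## 4. The density of states in one channel

Fix $k$ and $\ell$. The functional
$$\gamma(u)=\int_{\partial B}Y_\ell\,Pu$$
is bounded on $\mathcal Q$. Write $\gamma(u)=\langle\varphi,u\rangle$ with $\varphi\in\mathcal Q^*$. For nonreal $w$, define
$$u_w=(L_k-w)^{-1}\varphi,\qquad m(w)=m_\ell(k,w)=\gamma(u_w).$$
Let $\Pi$ project $\mathcal H$ onto the nonrandom functions supported in $B^c$ with angular part $Y_\ell$.

We have $Dg=Vg=0$ for nonrandom $g$ supported in $B^c$. Hence $\Pi u_w$ solves the free equation there, and $\Pi u_w=m(w)\psi_w$. By (3.1),
$$\operatorname{Im}m=\operatorname{Im}w\,\|u_w\|^2\ge|m|^2\operatorname{Im}h\qquad(\operatorname{Im}w>0).\tag{4.1}$$
Similarly, for $g\in\operatorname{Ran}\Pi$, the function $\Pi(L_k-w)^{-1}g$ solves $(-\Delta-w)u=g$ on $B^c$. Its boundary coefficient is $\langle u_{\bar w},g\rangle=m(w)\langle\psi_{\bar w},g\rangle$. Thus
$$\Pi\big[(L_k-w)^{-1}-(-\Delta_{\rm ext}-w)^{-1}\big]\Pi=m(w)\,|\psi_w\rangle\langle\psi_{\bar w}|.$$
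This rank-one operator has trace $h'm$. By (3.1) and (4.1), its trace norm is at most $1/|\operatorname{Im}w|$.

Define the real distribution $\sigma=\sigma_{k,\ell}$ by
$$\sigma(g)=\operatorname{tr}\Pi\big[g(L_k)-g(-\Delta_{\rm ext})\big]\Pi.$$
Apply the Helffer–Sjöstrand formula with the extension $g(w)+i\delta g'(w)$, cut off in $\delta$. It shows that $\sigma=\pi^{-1}\operatorname{Im}(h'm)(\cdot+i0)$ as a distribution. Since the resolvent bound is invariant under scaling and translation, it also gives
$$\big|\sigma\big(g((\cdot-w_0)/\epsilon)\big)\big|\le C\|g\|_{C^2},\qquad g\in C_c^\infty(-4,4),\ w_0\in\mathbb R,\ \epsilon>0.\tag{4.2}$$
The same bound holds in trace norm. A partition of unity therefore extends the definition of $\sigma(g)$ to $g(w)=e^{-tw}$. All these quantities are measurable in $k$, since $m_\ell(k,w)$ is continuous in $k$.

On $(-\infty,0)$, $\sigma$ is the positive measure $A\mapsto\operatorname{tr}\Pi1_A(L_k)\Pi$.

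By (4.1), $m$ is bounded near compact subsets of $(0,\infty)$, and its boundary values lie in the disc $|m-i/(2b)|\le1/(2b)$. So $\sigma$ is absolutely continuous on $(0,\infty)$, with
$$\pi\frac{d\sigma}{dw}=\operatorname{Im}(h'm)\ge-\beta,\qquad|m|\le1/b.\tag{4.3}$$

It remains to understand $w=0$. Fix an even smooth function $\chi$, nonincreasing on $[0,\infty)$, equal to $1$ near $0$ and supported in $[-\frac1{16},\frac1{16}]$. Write $\sigma_-$ for the negative part of $\sigma$ on $\mathbb R\setminus\{0\}$.

**Lemma 7.** The following hold, with constants that may depend on $\ell$.

* (a) $|\sigma|(\{\epsilon\le|w|\le2\epsilon\})\le C$ for $0<\epsilon\le1$.
* (b) The primitive of $\chi\sigma$ vanishing at $-\infty$ is a function bounded in modulus by $C\log(2+1/|w|)$.
* (c) If $M=\sigma_-((0,\frac1{16}))<\infty$, then $\chi\sigma$ is a signed measure of total variation at most $C+2M$.
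* (d) In a high channel, $\sigma+\pi^{-1}\beta\,dw$ is a positive measure on $\mathbb R$.
* (e) For $V=0$, $\sigma$ is a signed measure in every channel.

*Proof.* (a) Choose a smooth $g\ge0$ equal to $1$ on $1\le|w|\le2$ and supported in $\frac12\le|w|\le3$. With $g_\epsilon=g(\cdot/\epsilon)$,
$$\int g_\epsilon\,d|\sigma|=\sigma(g_\epsilon)+2\int g_\epsilon\,d\sigma_-\le C$$
by (4.2), (4.3) and Lemma 6(a).

(b) Put $\chi_j=\chi(2^j\cdot)$, and consider the measures
$$\sigma_j=(\chi-\chi_j)\sigma+\sigma(\chi_j)\delta_0.$$
They converge to $\chi\sigma$ as distributions, because $\sigma(\chi_j(g-g(0)))=O(2^{-j})$ by (4.2). Each has total mass $\sigma(\chi)=O(1)$. At $w\ne0$, their distribution functions are eventually independent of $j$, and by (a) they are bounded by $C\log(2+1/|w|)$. Dominated convergence proves the claim.

(c) The total variation of $\sigma_j$ is at most $\sigma(\chi-\chi_j)+2M+|\sigma(\chi_j)|\le C+2M$.

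(d) By (c) and Lemma 6(b), $\sigma$ is a measure, so only the sign of its atom at $0$ is in question. The difference between $h'm$ and the Cauchy transform of $\chi\sigma$ has no distributional jump across the real axis near $0$. It is therefore holomorphic there, and
$$\sigma(\{0\})=\lim_{\delta\downarrow0}h'(i\delta)\,\big(-i\delta\,m(i\delta)\big).$$
This is nonnegative, since $h'(0)>0$ and $m$ is a Herglotz function.

(e) Only the low channels remain. The free Green function gives
$$m^0=\tfrac{i\pi}2J_\mu(s)\mathsf H_\mu(s)=\frac1{h_{\rm in}-h},\qquad h_{\rm in}(w)=\frac{sJ_\mu'(s)}{J_\mu(s)}.$$
The function $h_{\rm in}$ is real analytic near $w=0$. For small $w>0$,
$$\operatorname{Im}(h'm^0)=(\arg m^0)'+h_{\rm in}'\operatorname{Im}m^0=\frac b{2w}+\frac\pi2h_{\rm in}'J_\mu(s)^2.$$
This is integrable at $0$ by Lemma 6(c), so (c) applies. ∎

## 5. A formula for $N_s$, and proof of Theorem 1

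Let $\sigma_k^{\rm in}(A)=\operatorname{tr}(1_BP1_A(L_k)P1_B)$. Define
$$\zeta_k=\sum_{\ell\ \rm low}\chi\sigma_{k,\ell},$$
$$\eta_k=\sigma^{\rm in}_k+\sum_{\ell\ \rm low}(1-\chi)\Big(\sigma_{k,\ell}+\frac{\beta_\ell}\pi dw\Big)+\sum_{\ell\ \rm high}\Big(\sigma_{k,\ell}+\frac{\beta_\ell}\pi dw\Big).$$
The measure $\eta_k$ is a sum of positive measures. Its Laplace transform is finite: the channel traces sum to the second trace in $S_k(t)$, and Lemma 6 controls the added terms.

By Lemma 7(e), $\eta^*=\eta^0+\zeta^0$ is a signed measure independent of $k$, with absolutely convergent Laplace transform. The added terms cancel in the difference, so
$$S_k(t)-S^0(t)=\int e^{-tw}\,d(\eta_k-\eta^*)+\zeta_k(e^{-t\,\cdot}).\tag{5.1}$$

The last term is bounded uniformly in $k$ by (4.2). Hence $\widehat\Theta_t(k)\ge-C_te^{-tk^2}$. Also $\int e^{-\epsilon k^2}\widehat\Theta_t\,\bar dk\to\Theta_t(0)$ as $\epsilon\downarrow0$. Monotone convergence now shows that $\widehat\Theta_t$ is integrable, with integral $\Theta_t(0)$.

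It follows that the measures
$$\mathcal M(A)=\int\eta_k(A-k^2)\,\bar dk,\qquad\mathcal M^*(A)=\int\eta^*(A-k^2)\,\bar dk$$
have absolutely convergent Laplace transforms. The first is positive. The second is absolutely continuous, being a convolution with the image of $\bar dk$ under $k\mapsto k^2$.

Let $Z_k$ be the primitive of $\zeta_k$ given by Lemma 7(b), chosen right-continuous away from $0$. It vanishes for $w<-\frac1{16}$. Lemma 4, (2.4), (5.1) and uniqueness of Laplace transforms give
$$\boxed{\,N_s(\lambda)=(\mathcal M-\mathcal M^*)((-\infty,\lambda])+\int Z_k(\lambda-k^2)\,\bar dk\,}\tag{5.2}$$
almost everywhere. We take the right side as our representative.

We need two facts about null sets. First, by Section 4, the singular part of $\eta_k+\zeta_k$ on $\mathbb R\setminus\{0\}$ is that of the positive measure $\sigma_k^{\rm in}+\sum_\ell1_{(-\infty,0)}\sigma_{k,\ell}$. This measure vanishes on every set $A$ with $1_A(L_k)=0$. If $A$ is a bounded Lebesgue-null Borel set, then $0\notin A-k^2$ for almost every $k$. By (2.3), for almost every $k$,
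$$(\eta_k+\zeta_k)(A-k^2)\ge0,\quad\text{with equality if }1_A(H_\omega)=0\text{ a.s.}\tag{5.3}$$

The second fact is a standard consequence of spectral averaging; compare [CH].

**Lemma 8.** Suppose that $A$ is a point and $\kappa$ has no atoms, or that $A$ is a bounded Lebesgue-null Borel set and $\kappa$ is absolutely continuous. Then $1_A(H_\omega)=0$ almost surely.

*Proof.* Fix $j$, freeze all variables except $\alpha=\alpha_j$, and write $H(\alpha)$ for the operator. We claim that $f_j^{1/2}1_A(H(\alpha))=0$ for $\kappa$-almost every $\alpha$.

If $A=\{\lambda\}$, eigenfunctions $\psi,\psi'$ with eigenvalue $\lambda$ for two different values of $\alpha$ satisfy $\langle\psi,f_j\psi'\rangle=0$. By separability, the claim fails for at most countably many $\alpha$.

In the second case, take $\phi\in C_c^\infty$ and $\operatorname{Im}z>0$, and put
$$G(\alpha)=\langle f_j^{1/2}\phi,(H(\alpha)-z)^{-1}f_j^{1/2}\phi\rangle.$$
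Then $\operatorname{Im}G\ge0$ for $\operatorname{Im}\alpha\le0$, and $\|\phi\|^2\operatorname{Im}G(-i)\ge|G(-i)|^2$. The Poisson inequality gives $\int\operatorname{Im}G(\alpha)(1+\alpha^2)^{-1}d\alpha\le\pi\|\phi\|^2$, uniformly in $z$. So the averaged spectral measure of $f_j^{1/2}\phi$ is absolutely continuous. A countable dense set of $\phi$ proves the claim.

Thus, almost surely, $V_\omega\psi=0$ for every $\psi$ in the invariant subspace $\operatorname{Ran}1_A(H_\omega)$. On this subspace the resolvents of $H_\omega$ and $-\Delta$ agree. The spectral measure of $\psi$ is then absolutely continuous and carried by $A$, so $\psi=0$. ∎

*Proof of Theorem 1.* For $\lambda$ in a bounded interval, only a bounded set $|k|\le K$ contributes to the last integral in (5.2). Moreover,
$$\sup_\lambda\int_{|k|\le K}\log^2\big(2+|\lambda-k^2|^{-1}\big)\,dk<\infty.$$
So $N_s$ is locally bounded, and the integrands are uniformly integrable. By Vitali's theorem, one-sided limits may be taken under the integral. Hence $N_s$ is right-continuous with left limits, and
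$$N_s(\lambda)-N_s(\lambda-)=\int(\eta_k+\zeta_k)(\{\lambda-k^2\})\,\bar dk.$$
By (5.3) and Lemma 8, this is nonnegative, and it vanishes if $\kappa$ has no atoms.

The measures in (5.2) contribute $O(\delta)$ to (1.1). For the last term, Lemma 7(a) and (b) give
$$\int|Z_k(w+\delta)-Z_k(w)|\,dw\le\delta\,|\zeta_k|(\{|w|\ge\delta\})+2\int_{|w|\le3\delta}|Z_k|\le C\delta\log(1/\delta).$$
Integration over $|k|\le K$ proves (1.1). ∎

## 6. Bounded variation

**Proposition 9.** The conclusions of Theorem 2 hold if, for every low channel and every $K<\infty$,
$$I_{\ell,K}:=\int_{|k|\le K}\int_0^\infty\varpi(w)\,|m_\ell(k,w+i0)|^{3/4}\,dw\,dk<\infty.\tag{6.1}$$

*Proof.* By (4.3) and Lemma 6(c), on $(0,\frac1{16})$ we have
$$|h'm|\le|h'|b^{-1/4}|m|^{3/4}\le C\varpi|m|^{3/4}.$$
By Lemma 7(c), $\zeta_k$ is then a measure for almost every $k$, and its total variation is locally integrable in $k$. So (5.2) has locally bounded variation, and for bounded Borel sets $A$,
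$$dN_s(A)=\int(\eta_k+\zeta_k)(A-k^2)\,\bar dk-\mathcal M^*(A).$$
If $A$ is Lebesgue-null, this is nonnegative by (5.3). If $\kappa$ is also absolutely continuous, it is zero by Lemma 8. ∎

For $d\ge5$ there are no low channels, so Theorem 2(b) follows. To verify (6.1) in the other cases, we need a coercivity estimate.

**Lemma 10.** In case (a) of Theorem 2 with $\kappa\ne\delta_0$, and in case (c),
$$|\gamma(u)|^2\le C\,\mathfrak h[u],\qquad u\in\mathcal Q.\tag{6.2}$$

*Proof.* In case (c), the decomposition (2.3) gives $L_k+k^2\ge\varepsilon(-\Delta_y)$ for almost every $k$, hence for $k=0$ by continuity of the forms. The trace and Hardy inequalities in $\mathbb R^d$ give $|\gamma(u)|\le C\|\nabla_yu\|$.

In case (a), put $U(x,y)=u(\tau_x\omega,y)$. Let $\mathcal C_j$ be the product of $B$ with the lattice cell carrying $f_j$. Let $U_j$ be the mean of $U$ on $\mathcal C_j$, and set
$$\mathcal E_j=\int_{\mathcal C_j}\big(|\nabla U|^2+V_\omega|U|^2\big).$$
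By stationarity, $\mathbb E\mathcal E_j=a^n\mathfrak h[u]$. The trace and Poincaré inequalities give
$$|\gamma(u)|\le C\,\mathbb E\big(|U_0|+\mathcal E_0^{1/2}\big),\qquad|U_j-U_{j'}|\le C(\mathcal E_j+\mathcal E_{j'})^{1/2}$$
for neighbouring sites $j,j'$.

Choose $c_0>0$ with $p=\mathbb P(\alpha_0\ge c_0)>0$. The Sobolev–Poincaré inequality gives $\int f_j|U-U_j|^2\le C\mathcal E_j$. Hence $|U_j|\le C\mathcal E_j^{1/2}$ whenever $\alpha_j\ge c_0$.

Let $T$ be the least $i\ge0$ with $\alpha_{ie_1}\ge c_0$. Then $|U_0|\le C\sum_{i=0}^T\mathcal E_{ie_1}^{1/2}$. Since $\mathbb P(T\ge i)=(1-p)^i$, Cauchy–Schwarz gives
$$\mathbb E|U_0|\le C\sum_{i\ge0}(1-p)^{i/2}\,\mathfrak h[u]^{1/2}.$$
This proves (6.2). ∎

We also use Kolmogorov's classical argument, familiar from the fractional moment method. If $G$ is holomorphic with $\operatorname{Im}G>0$, then $\operatorname{Re}(-iG)^{3/4}$ is a positive harmonic function comparable to $|G|^{3/4}$. Therefore
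$$\int_J|G|^{3/4}\,d\mathrm{hm}_{z}\le C|G(z)|^{3/4}.\tag{6.3}$$
Here $\mathrm{hm}_z$ is harmonic measure at $z$, and $J$ is any boundary interval to which $G$ extends continuously.

For $\operatorname{Im}v\le0$ and $\operatorname{Im}w>0$, put
$$\mathfrak h_v[u]=\mathfrak h[u]+v\langle u,Fu\rangle,\qquad m^{(v)}(k,w)=\gamma\big((L_k+vF-w)^{-1}\varphi\big).$$

**Lemma 11 (averaging along rays).** Suppose that $\operatorname{Im}v\le0$ and $|\gamma(u)|^2\le C_0\operatorname{Re}\mathfrak h_v[u]$ on $\mathcal Q$. Then for all unit vectors $e\in\mathbb R^n$, all $R>0$ and all $z$ with $\operatorname{Im}z>0$,
$$\frac1R\int_R^{2R}|m^{(v)}(\rho e,\rho z)|^{3/4}\,d\rho\le C\,C_0^{3/4}.\tag{6.4}$$

*Proof.* Let $t=t_1-it_2\neq0$ with $t_1,t_2\ge0$. Consider
$$A(t)=t(L_0+vF)+2e\cdot D-z:\ \mathcal Q\to\mathcal Q^*.$$
Since $\operatorname{Re}\mathfrak h_v\ge0\ge\operatorname{Im}\mathfrak h_v$,
$$-\operatorname{Im}\langle u,A(t)u\rangle\ge t_2\operatorname{Re}\mathfrak h_v[u]+\operatorname{Im}z\,\|u\|^2.\tag{6.5}$$
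Also $\operatorname{Re}(t^{-1}\langle u,A(t)u\rangle)\ge\frac12\|u\|_{\mathcal Q}^2-C_{t,z}\|u\|^2$. Together these give $|\langle u,A(t)u\rangle|\ge c_{t,z}\|u\|_{\mathcal Q}^2$, so $A(t)$ is invertible by the Lax–Milgram theorem.

Thus $G(t)=\gamma(A(t)^{-1}\varphi)$ is holomorphic near the closed fourth quadrant with $0$ removed. Taking $u=A(t)^{-1}\varphi$ in (6.5) gives
$$\operatorname{Im}G(t)>0,\qquad\operatorname{Im}G(t)\ge t_2|G(t)|^2/C_0.$$
In particular, $|G((1-i)/R)|\le C_0R$.

The harmonic measure of the quadrant at $(1-i)/R$ has density at least $cR$ on $[1/(2R),1/R]$. By (6.3),
$$R\int_{1/(2R)}^{1/R}|G(t)|^{3/4}\,dt\le C(C_0R)^{3/4}.$$
For $t=1/\rho$ we have $A(t)=t(L_{\rho e}+vF-\rho z)$, and hence $m^{(v)}(\rho e,\rho z)=tG(t)$. Changing variables proves (6.4). ∎

*Proof of Theorem 2(a) and (c).* If $\kappa=\delta_0$, then $N_s=0$. Otherwise Lemmas 10 and 11 apply with $v=0$.

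Consider the part of (6.1) with $R\le|k|\le2R$, and substitute $k=\rho e$, $w=\rho\epsilon$. Since $\varpi$ is nonincreasing, $\rho\varpi(\rho\epsilon)\le2R\varpi(R\epsilon)$. By Fatou's lemma and (6.4), this part is at most
$$CR^{n-1}\liminf_{\delta\downarrow0}\int_{S^{n-1}}\int_0^\infty R\varpi(R\epsilon)\int_R^{2R}|m_\ell(\rho e,\rho(\epsilon+i\delta))|^{3/4}\,d\rho\,d\epsilon\,de\le CR^n\|\varpi\|_1.$$
Summing over $R=2^{-j}K$, $j\ge1$, proves (6.1). ∎

*Proof of Theorem 3.* Put $v_0=1-\min\operatorname{supp}\kappa-i$. The couplings $\alpha_j+\operatorname{Re}v_0$ are at least $1$. By Lemma 10, Lemma 11 applies at $v_0$.

For $\operatorname{Im}w>0$, the function $v\mapsto m^{(v)}(k,w)$ is holomorphic near the closed lower half-plane and has positive imaginary part on it. By (6.3),
$$\int_{\mathbb R}|m^{(v)}(k,w)|^{3/4}\frac{dv}{1+v^2}\le C|m^{(v_0)}(k,w)|^{3/4}.$$
Repeat the preceding proof with this additional integration. Writing $I_{\ell,K}(v)$ for (6.1) with couplings $\alpha_j+v$, we obtain
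$$\int_{\mathbb R} I_{\ell,K}(v)\frac{dv}{1+v^2}<\infty.$$
So for almost every $v$, (6.1) holds for all low channels and all integers $K$. Proposition 9 completes the proof. ∎

**Remark (limits to further improvement).** The density in Theorem 2 need not be nonnegative or locally square integrable, even for smooth $\kappa$. Take $n=d=1$, let $f$ be the indicator of the unit square, and let $\operatorname{supp}\kappa\subset[1,2]$.

For a constant coupling $c>0$, separation of variables gives $N_s(\lambda)=-\frac1{2\pi}\int\xi_c(\lambda-k^2)\,dk$. Here $\xi_c$ is the spectral shift function of a one-dimensional square barrier. It vanishes on $(-\infty,0)$, and $\xi_c(0+)=\frac12$ by Levinson's theorem. Comparison with $c=1$ and $c=2$ gives, for the random model,
$$N_s(\lambda)\sim-\frac{\sqrt\lambda}{2\pi}\qquad(\lambda\downarrow0).$$
By Cauchy–Schwarz, $N_s'\notin L^2(0,1)$.

## References

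[CH] J.-M. Combes, P. D. Hislop, Localization for some continuous, random Hamiltonians in d-dimensions, *J. Funct. Anal.* 124 (1994).

[CHK] J.-M. Combes, P. D. Hislop, F. Klopp, Some new estimates on the spectral shift function associated with random Schrödinger operators, arXiv:math-ph/0605030.

[CM] S. N. Chandler-Wilde, P. Monk, Wave-number-explicit bounds in time-harmonic scattering, *SIAM J. Math. Anal.* 39 (2008).

[DS] P. Deift, B. Simon, On the decoupling of finite singularities from the question of asymptotic completeness in two body quantum systems, *J. Funct. Anal.* 23 (1976).

[EKSS] H. Englisch, W. Kirsch, M. Schröder, B. Simon, Random Hamiltonians ergodic in all but one direction, *Comm. Math. Phys.* 128 (1990).

[HKNSV] D. Hundertmark, R. Killip, S. Nakamura, P. Stollmann, I. Veselić, Bounds on the spectral shift function and the density of states, arXiv:math-ph/0412078.

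[KK] W. Kirsch, F. Klopp, The band-edge behavior of the density of surfacic states, arXiv:math-ph/0407051.

[KM] W. Kirsch, B. Metzger, The integrated density of states for random Schrödinger operators, arXiv:math-ph/0608066.

[KS1] V. Kostrykin, R. Schrader, The density of states and the spectral shift density of random Schrödinger operators, arXiv:math-ph/0011033.

[KS2] V. Kostrykin, R. Schrader, Regularity of the density of surface states, arXiv:math-ph/0011019.

[KW] W. Kirsch, S. Warzel, Anderson localization and Lifshits tails for random surface potentials, arXiv:math-ph/0412079.

[S] B. Simon, Schrödinger semigroups, *Bull. Amer. Math. Soc.* 7 (1982).

[SB] H. Schulz-Baldes, The density of surface states as the total time delay, *Lett. Math. Phys.* 106 (2016).

[W] E. P. Wigner, Lower limit for the energy derivative of the scattering phase shift, *Phys. Rev.* 98 (1955).

[Wa] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
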